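\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}_1}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Floc}{\mathcal{F}_{\mathit{loc}}}
\newcommand{\Nloc}{\mathcal{N}_{f\text{-}\mathit{loc}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Multipliers and stochastic integration with respect to\\
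additive functionals of zero quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the Markov process of a regular Dirichlet form, symmetric or not.
We give a short proof of Walsh's theorem on the integral of $f(X)$ against an
additive functional of zero quadratic variation. Outside a set of small
capacity, the integrand is a multiplier of the Dirichlet space and the
integrator comes from an element of the dual space. The integral comes from
their product.

\medskip\noindent
\emph{Keywords:} additive functional; Dirichlet form; Fukushima decomposition;
multiplier; quadratic variation; Riemann sum; zero energy process.
\end{abstract}

\section{Introduction and main results}

It\^o's calculus is available for a function of a Markov process as long as
this function is a semimartingale. When the process $X$ is associated with a
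regular Dirichlet form $(\cE,\cF)$ on $L^2(E;m)$ and $u\in\cF$, one has only
Fukushima's decomposition
\[
u(X_t)-u(X_0)=M^u_t+N^u_t
\]
into a martingale additive functional and a continuous additive functional of
zero energy \cite{FOT,MR}. The paths of $N^u$ may have infinite variation, so
that $\int_0^t f(X_s)\dd N^u_s$ requires a definition.

For symmetric forms, Nakao \cite{N} defined this integral for bounded
$f\in\cF$. Chen, Fitzsimmons, Kuwae and Zhang \cite{CFKZ} used time reversal to
enlarge the classes of integrands and integrators, and they approximated the
integral by Riemann sums. Kuwae \cite{Ku} refined their construction and removed
time reversal from it.

The nonsymmetric case was treated independently by Walsh \cite{Wt,W} and by
Chen, Ma and Sun \cite{CMS}; see \cite{CMS2} for semi-Dirichlet forms. Walsh
splits $N^u$ according to the Beurling--Deny formula and integrates each piece.
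He reaches general integrators through a representation theorem from \cite{Wt},
which goes back to Oshima and Yamada \cite{OY} for symmetric forms, and he then
identifies the integral with a limit of Riemann sums. The construction in
\cite{CMS} is shorter: it replaces the Beurling--Deny formula by the Leibniz
rule for energy measures, combined with the Revuz correspondence and a
uniqueness theorem of Nakao's type. It concerns the integrators $N^u$ and does
not address Riemann sums.

The purpose of this paper is to prove the main theorem of \cite{W} by a more
direct route. For a partition $\Pi=\{0=t_0<\dots<t_p\}$, a function $f$ and a
process $C$, set
\[
S^\Pi_t(f,C):=\sum_{j=0}^{p-1}f(X_{t_j})\,(C_{t\wedge t_{j+1}}-C_{t\wedge t_j}).
\]
A sequence of partitions \emph{tends to the identity} if the mesh goes to $0$
and the last point goes to $\infty$. Let $\zeta$ be the lifetime of $X$, and let
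$\cN$ be the class of continuous additive functionals with finite energy and
zero quadratic variation. The local classes $\Floc$ and $\Nloc$ are recalled in
Definition~\ref{def:loc}.

\begin{theorem}[Walsh {\cite[Theorem 1.1]{W}}]\label{main}
Let $f\in\Floc$ and $C\in\Nloc$. There is a unique local additive functional $I$
with the following property. Every sequence $(\Pi_n)$ of partitions tending to
the identity has a subsequence along which $S^{\Pi_n}(f,C)$ converges to $I$
uniformly on compact subsets of $[0,\zeta)$, $\bP_x$-a.s.\ for $m$-a.e.\ $x\in E$.
Moreover, $I\in\Nloc$.
\end{theorem}

Each $\ell$ in the dual space $\cF^*$ has an additive functional $A^\ell$ of zero
energy, formally $\int_0^t\ell(X_s)\dd s$. If multiplication by $k$ is bounded on
$\cF$, then the product $k\ell$ belongs to $\cF^*$, and the integral is simply
\begin{equation}\label{formula}
\int_0^t k(X_s)\dd A^\ell_s=A^{k\ell}_t .
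\end{equation}
We show that, outside a set of small capacity, every integrand is such a $k$ and
every integrator is such an $A^\ell$. The first fact comes from a minimization
problem in Hilbert space, and the second from applying \eqref{formula} to the
resolvent of $X$ weighted by $\ee^{i\eps C}$. The Beurling--Deny formula, L\'evy
systems, energy measures, the Revuz correspondence and Nakao's uniqueness
theorem do not appear in the argument. The representation theorem of \cite{Wt}
is not assumed; it is recovered along the way.

Several ingredients come from earlier work. The functionals $A^\ell$ are
familiar; see, for example, \cite[Lemma 2.7]{ERST}. Our maximal inequality rests
on the forward and backward martingales of Lyons and Zheng \cite{LZ}, applied to
Riemann sums as in \cite{CFKZ,W} and to the symmetric part of $\cE$ as in
\cite{W}. Cipriani and Sauvageot \cite{CS} proved existence and approximation
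results for multipliers of Dirichlet spaces. Here we need exact agreement
outside a small set, as in Lusin-type theorems for Sobolev functions. Imaginary
weights, and the comparison of the weighted energy with the original one, come
from the theory of magnetic forms; see Hinz \cite{H}.

Section~\ref{sec:pre} collects the standard facts that we use.
Section~\ref{sec:int} deals with multipliers and proves \eqref{formula}.
Section~\ref{sec:rep} represents the elements of $\cN$, and
Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}.

\section{Preliminaries}\label{sec:pre}

The setting is that of \cite{W}, and the terminology is that of \cite{FOT,MR,O}.
The space $E$ is locally compact, separable and metric, and $(\cE,\cF)$ is a
regular Dirichlet form on $L^2=L^2(E;m)$, not assumed symmetric. The Hunt process
$X$, with laws $\bP_x$, semigroup $P_t$ and resolvent $G_\alpha$, is properly
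associated with it. Hats refer to the dual form $(u,v)\mapsto\cE(v,u)$. Both
$P_t$ and $\hat P_t$ are sub-Markovian, so that $mP_t\le m$.

We write $(\cdot,\cdot)$ for the inner product of $L^2$, set
$\cE_1:=\cE+(\cdot,\cdot)$, and denote its symmetric part by $\tE$. The norm of
$\cF$ is $\|u\|:=\tE(u,u)^{1/2}$, and the dual norm on $\cF^*$ is $\|\cdot\|_*$.
The ranges of $G_1$ and $\hat G_1$ are dense in $\cF$, and so is the algebra
$\cF_b$ of bounded elements of $\cF$. Elements of $\cF$ are taken
quasi-continuous. Unless stated otherwise, functions vanish at the cemetery
$\partial$. We fix a probability measure $\nu$ on $E$ with a bounded, strictly
positive density with respect to $m$. The letter $c$ denotes constants that may
change from line to line.

We abbreviate (continuous) additive functional to (C)AF. A \emph{local} AF is
required to be additive only before $\zeta$, and two local AFs are identified if
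they agree on $[0,\zeta)$, $\bP_x$-a.s.\ for q.e.\ $x$. The energy of an AF is
$e(A):=\lim_{t\downarrow0}\frac1{2t}\bE_m[A_t^2]$. We say that $A$ has \emph{zero
quadratic variation} if, for each $T>0$,
\[
\sum_{j<n}(A_{T(j+1)/n}-A_{Tj/n})^2\longrightarrow0
\qquad\text{in $\bP_\nu$-probability on }\{T<\zeta\}.
\]
A CAF of zero energy belongs to $\cN$, because the $\bP_m$-integral of this sum
is at most $n\bE_m[A_{T/n}^2]$. For nearly Borel $B\subset E$, put
$\sigma_B:=\inf\{t>0:X_t\in B\}$ and $\tau_B:=\inf\{t>0:X_t\notin B\}$.

\begin{definition}\label{def:loc}
A \emph{nest} is an increasing sequence $(G_n)$ of finely open, nearly Borel sets
with $\tau_{G_n}\uparrow\zeta$, $\bP_x$-a.s.\ for q.e.\ $x$. We write $f\in\Floc$ if
there are a nest $(G_n)$ and $f_n\in\cF$ with $f=f_n$ q.e.\ on $G_n$. We write
$C\in\Nloc$ if there are a nest $(G_n)$ and $C^n\in\cN$ with $C=C^n$ on
$[0,\tau_{G_n})$, $\bP_x$-a.s.\ for q.e.\ $x$.
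\end{definition}

The termwise intersection of two nests is a nest. Since $X$ is a Hunt process,
an exhaustion of $E$ by relatively compact open sets is a nest. Besides
elementary semimartingale theory \cite{P}, we use the following four facts.

\medskip\noindent
(a) \emph{Approximation of the form} \cite[Theorem 3.4]{AFRS}. A function
$u\in L^2$ belongs to $\cF$ if and only if $t^{-1}(u-P_tu,u)$ is bounded, and then
this quantity tends to $\cE(u,u)$ as $t\downarrow0$.

To put this in a convenient form, let $\kappa_t:=1+(1-\hat P_t1)/(2t)$ and define
a positive measure $J_t$ on $(E\cup\{\partial\})^2$ by
\[
\int F\dd J_t:=\frac1{2t}\bE_m[F(X_0,X_t)]+\int_EF(\partial,y)\kappa_t(y)\,m(\mathrm dy).
\]
Write $\delta u(x,y):=u(x)-u(y)$. Expanding the square gives
\begin{equation}\label{square}
\int(\delta u)^2\dd J_t=\frac1t(u-P_tu,u)+(u,u),\qquad u\in L^2 .
\end{equation}
Thus $u\in\cF$ if and only if the left-hand side is bounded, and
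\begin{equation}\label{limit}
\tE(u,v)=\lim_{t\downarrow0}\int\delta u\,\delta v\dd J_t,\qquad u,v\in\cF .
\end{equation}
In particular, Lipschitz functions vanishing at $0$ operate on $\cF$. Also,
$\bE_m[(u(X_t)-u(X_0))^2]\le c_ut$ for $u\in\cF$, so that for every partition of
$[0,T]$,
\begin{equation}\label{increments}
\bE_m\sum_j\bigl(u(X_{t_{j+1}})-u(X_{t_j})\bigr)^2\le c_uT .
\end{equation}

\medskip\noindent
(b) \emph{Fukushima's decomposition} \cite[Theorem VI.2.5]{MR}. For $u\in\cF$
there is a unique decomposition $u(X_t)-u(X_0)=M_t^u+N_t^u$ into a c\`adl\`ag
martingale AF of finite energy and a finite CAF of zero energy. In particular,
$u(X)$ is c\`adl\`ag. If $u=G_1g$ with $g\in L^2$, then
$N^u_t=\int_0^t(u-g)(X_s)\dd s$. The function $t\mapsto\bE_m[(M_t^u)^2]$ is
subadditive, and $e(M^u)\le\|u\|^2$ by \eqref{limit}. Hence
\begin{equation}\label{mart}
\bE_m[(M_t^u)^2]\le2t\|u\|^2 .
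\end{equation}
The same statements hold for the dual process.

\medskip\noindent
(c) \emph{Capacity} \cite{FOT,MR,O}. The capacity $\Capa$ of $\tE$ is a countably
subadditive outer capacity whose null sets are the exceptional sets. It
satisfies $\Capa(|u|>a)\le a^{-2}\|u\|^2$ for $u\in\cF$ and $a>0$. If $(U_n)$ is a
decreasing sequence of open sets with $\Capa(U_n)\to0$, then the $1$-excessive
functions $p_n(x):=\bE_x[\exp(-\sigma_{U_n})]$ decrease to $0$ q.e.

In that case \emph{the sets $\{p_n<1\}$ form a nest, and $\{p_n<1\}$ is disjoint
from $U_n$}. Indeed, they are finely open and nearly Borel, $p_n=1$ on $U_n$, and
optional stopping gives $\bE_x[\exp(-\sigma_{\{p_n=1\}})]\le p_n(x)$.

\medskip\noindent
(d) \emph{Time reversal.} On $\{T<\zeta\}$, the path $(X_{(T-s)-})_{0\le s\le T}$
under $\bP_m$, with $X_{0-}:=X_0$, has the same law as $(X_s)_{0\le s\le T}$ under
$\hat\bP_m$. Indeed, $X$ has no fixed discontinuities, so the finite-dimensional
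distributions agree by the relation $(P_tg,h)=(g,\hat P_th)$.

\medskip
The next lemma is also standard. It allows us to work under $\bP_\nu$ until the
last step.

\begin{lemma}\label{qe}
Let $A$ be a local AF and $G\subset E$ a nearly Borel set. If $A=0$ on
$[0,\tau_G)$, $\bP_m$-a.e., then the same holds $\bP_x$-a.s.\ for q.e.\ $x$.
\end{lemma}

\begin{proof}
Let $B$ be an $m$-null Borel set containing the starting points for which the
assertion fails. The function $P_s1_B$ is quasi-continuous and vanishes a.e.,
hence q.e. By the Markov property, for q.e.\ $x$ we have $\bP_x$-a.s.\ $A_t-A_s=0$
whenever $0<s\le t<\tau_G$ and $s$ is rational. Let $s\downarrow0$.
\end{proof}

\begin{definition}\label{def:A}
For $\ell\in\cF^*$, let $u\in\cF$ be the solution of $\cE_1(u,\cdot)=\ell$ given by
the Lax--Milgram theorem, and set
\[
A^\ell_t:=\int_0^tu(X_s)\dd s-N^u_t .
\]
\end{definition}

This CAF has zero energy, so $A^\ell\in\cN$. Since $\|u\|\le\|\ell\|_*$,
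\eqref{mart} shows that $\ell\mapsto A_t^\ell$ is a continuous linear map from
$\cF^*$ to $L^2(\bP_m)$. We identify $g\in L^2$ with the functional
$(g,\cdot)=\cE_1(G_1g,\cdot)$. Then $L^2$ is dense in $\cF^*$, and
$A^g_t=\int_0^tg(X_s)\dd s$ by (b).

\section{Stochastic integration}\label{sec:int}

\subsection{Multipliers}

\begin{definition}
A function $k\in\cF_b$ is a \emph{multiplier} if $\|kh\|\le c\|h\|$ for all
$h\in\cF_b$. By density, multiplication by $k$ is then a bounded operator on
$\cF$. For $\ell\in\cF^*$ we define $k\ell\in\cF^*$ by $(k\ell)(h):=\ell(kh)$.
\end{definition}

The map $\ell\mapsto k\ell$ is bounded on $\cF^*$, and on $L^2$ it is the ordinary
product.

\begin{lemma}\label{lusin}
Every $f\in\cF$ coincides with a multiplier outside an open set of arbitrarily
small capacity.
\end{lemma}

\begin{proof}
By truncation and (c), we may assume that $f$ is bounded. Fix $\eps>0$, and let
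$w$ minimize
\[
\|w\|^2+\eps\|(1-w)f\|^2\qquad\text{over }w\in\cF,\ 0\le w\le1 .
\]
The minimizer exists because the pairs $(w,\sqrt\eps(1-w)f)$ form a closed convex
subset of $\cF\times\cF$. Comparison with $w=0$ gives $\|w\|^2\le\eps\|f\|^2$, so
\begin{equation}\label{small}
\Capa(w>1/2)\le4\eps\|f\|^2 .
\end{equation}
Set $\chi:=1-w$, with $\chi(\partial)=1$, and let $h\in\cF_b$. The function
$w+s\chi h^2$ is admissible for small $s>0$. Differentiating at $s=0$, we get
\begin{equation}\label{variation}
\eps\,\tE(\chi f,\chi fh^2)\le\tE(w,\chi h^2).
\end{equation}
For any function $a$ we have the Caccioppoli-type identity
\[
(\delta(ah))^2=\delta a\;\delta(ah^2)+a(x)a(y)(\delta h)^2 .
\]
Apply it with $a=\chi$, noting that $\delta\chi=-\delta w$, and with $a=\chi f$. By
\eqref{limit},
\[
\|\chi h\|^2\le-\tE(w,\chi h^2)+\|h\|^2,\qquad
\|\chi fh\|^2\le\tE(\chi f,\chi fh^2)+\|f\|_\infty^2\|h\|^2 .
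\]
Together with \eqref{variation}, these inequalities yield
\begin{equation}\label{both}
\|\chi h\|^2+\eps\|\chi fh\|^2\le(1+\eps\|f\|_\infty^2)\|h\|^2,\qquad h\in\cF_b .
\end{equation}

It remains to divide by $\chi$. The function $\theta:=1/(\chi\vee\frac12)$
satisfies $|\theta|\le2$ and $|\delta\theta|\le4|\delta\chi|$. For $v\in\cF_b$ we have
$\delta(\theta v)=\theta(x)\delta v+v(y)\delta\theta$ and
$v(y)\delta\chi=\delta(\chi v)-\chi(x)\delta v$. Therefore
\[
|\delta(\theta v)|\le6|\delta v|+4|\delta(\chi v)| .
\]
By (a) and \eqref{both}, $\theta v\in\cF_b$ and $\|\theta v\|\le c\|v\|$. Taking
$v=\chi f$ and then $v=\chi fh$, and using \eqref{both} again, we see that
$k:=\theta\chi f$ is a multiplier. It equals $f$ on $\{w\le1/2\}$, so
\eqref{small} completes the proof.
\end{proof}

\subsection{A maximal inequality}

For a process $Y$, set $\rho_T(Y):=\bE_\nu[\sup_{t\le T}|Y_t|;\,T<\zeta]$. When a
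partition is given, we write $\Delta_jY:=Y_{t_{j+1}}-Y_{t_j}$.

\begin{lemma}\label{maximal}
Let $f\in\cF_b$ and $T>0$. There is a constant $c$ such that
\[
\rho_T(A^\ell)+\rho_T\bigl(S^\Pi(f,A^\ell)\bigr)\le c\|\ell\|_*
\]
for all $\ell\in\cF^*$ and all partitions $\Pi$ whose last point is at least $T$.
\end{lemma}

\begin{proof}
We may assume that $\Pi=\{0=t_0<\dots<t_p=T\}$. Put $f_j:=f(X_{t_j})$. We first
prove, with $c$ independent of $\Pi$ and $\ell$, that
\begin{equation}\label{discrete}
\bE_\nu\Bigl[\max_{r\le p}\Bigl|\sum_{j<r}f_j\,\Delta_jA^\ell\Bigr|;\,T<\zeta\Bigr]
\le c\|\ell\|_* .
\end{equation}
For $g,\hat g\in L^2$, let $w:=G_1g$ and $\hat w:=\hat G_1\hat g$, and set
\[
D_j:=\Delta_jw(X)+\int_{t_j}^{t_{j+1}}(g-w)(X_s)\dd s,\qquad
\hat D_j:=-\Delta_j\hat w(X)+\int_{t_j}^{t_{j+1}}(\hat g-\hat w)(X_s)\dd s .
\]
Adding these two expressions, we find
\begin{equation}\label{split}
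\begin{split}
f_j\,\Delta_jA^{g+\hat g}={}&f_jD_j+f_{j+1}\hat D_j-(f_{j+1}-f_j)\hat D_j\\
&+f_j\int_{t_j}^{t_{j+1}}(w+\hat w)(X_s)\dd s+f_j\,\Delta_j(\hat w-w)(X).
\end{split}
\end{equation}
The $D_j$ are the increments of $M^w$. The time reversal (d) turns $\hat D_j$ into
the increment of the dual martingale $\hat M^{\hat w}$ over $[T-t_{j+1},T-t_j]$,
and it turns $f_{j+1}$ into the value of $f(X)$ at the left end of this interval.
Hence Doob's inequality and \eqref{mart} give
\begin{align*}
\bE_m\Bigl[\max_r\Bigl|\sum_{j<r}f_jD_j\Bigr|^2\Bigr]
&\le8T\|f\|_\infty^2\|w\|^2,\\
\bE_m\Bigl[\max_r\Bigl|\sum_{j<r}f_{j+1}\hat D_j\Bigr|^2;\,T<\zeta\Bigr]
&\le32T\|f\|_\infty^2\|\hat w\|^2 .
\end{align*}
Likewise $\bE_m[\sum_j\hat D_j^2;\,T<\zeta]\le2T\|\hat w\|^2$, so the
Cauchy--Schwarz inequality and \eqref{increments} give
\[
\bE_m\Bigl[\sum_j|f_{j+1}-f_j|\,|\hat D_j|;\,T<\zeta\Bigr]\le T\sqrt{2c_f}\,\|\hat w\| .
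\]
For the last two terms of \eqref{split}, the sums over $j$ of the absolute values
have $L^2(\bP_m)$-norms at most $T\|f\|_\infty\|w+\hat w\|$ and
$2p\|f\|_\infty\|\hat w-w\|$. Thus, for $\ell=g+\hat g$, the left-hand side of
\eqref{discrete} is at most
\[
c\,\bigl(\|w\|+\|\hat w\|+p\|\hat w-w\|\bigr).
\]

Now let $\ell\in\cF^*$ be arbitrary. By the Riesz theorem,
$\ell=\cE_1(v,\cdot)+\cE_1(\cdot,v)$ for some $v\in\cF$ with $2\|v\|=\|\ell\|_*$.
Keeping $\Pi$ fixed, let both $w$ and $\hat w$ tend to $v$ in $\cF$. Then
$g+\hat g=\cE_1(w,\cdot)+\cE_1(\cdot,\hat w)$ tends to $\ell$ in $\cF^*$, and
\eqref{discrete} follows.

The same proof applies to $f=1_E$, for which $f_{j+1}-f_j=0$ on $\{T<\zeta\}$.
Taking dyadic partitions, we obtain $\rho_T(A^\ell)\le c\|\ell\|_*$. Finally,
$S^\Pi_t(f,A^\ell)$ differs from its value at the preceding partition point by at
most $2\|f\|_\infty\sup_{s\le T}|A_s^\ell|$.
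\end{proof}

\subsection{Stochastic integration with respect to $A^\ell$}

\begin{proposition}\label{integral}
Let $k$ be a multiplier and $\ell\in\cF^*$. If $(\Pi_n)$ tends to the identity,
then for every $T>0$,
\[
\rho_T\bigl(S^{\Pi_n}(k,A^\ell)-A^{k\ell}\bigr)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
For large $n$, Lemma~\ref{maximal} shows that the linear maps
$\ell\mapsto S^{\Pi_n}(k,A^\ell)-A^{k\ell}$ are uniformly bounded from $\cF^*$ to
the seminorm $\rho_T$. So it is enough to treat $\ell=g\in L^2$. Let $\pi_n(s)$ be
the last point of $\Pi_n$ in $[0,s]$. The seminorm in question is then at most
\[
\bE_\nu\int_0^T\bigl|k(X_{\pi_n(s)})-k(X_s)\bigr|\,|g(X_s)|\dd s .
\]
This tends to $0$ by dominated convergence, since $k(X)$ is bounded and
c\`adl\`ag.
\end{proof}

\section{Representation of the elements of $\cN$}\label{sec:rep}

Fix $C\in\cN$. The $L^2(\bP_m)$-norm of $C_t$ is subadditive in $t$ and bounded
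near $0$, so it is $O(1+t)$. In this section we use complex-valued functions. The
form $\cE_1$, the maps $u\mapsto M^u,N^u$ and $\ell\mapsto A^\ell$, and
Proposition~\ref{integral} extend by linearity. On $\cF+i\cF$ we put
$\|u\|^2:=\|\re u\|^2+\|\im u\|^2$.

For a bounded real Borel function $\phi\in L^2$ and $\eps>0$, define $m$-a.e.
\begin{equation}\label{resolvent}
u_\eps(x):=\bE_x\int_0^\infty\ee^{-t+i\eps C_t}\phi(X_t)\dd t .
\end{equation}
Note that $|u_\eps|\le\|\phi\|_\infty$.

\begin{lemma}\label{twisted}
The function $u_\eps$ belongs to $\cF+i\cF$, and $\|u_\eps-G_1\phi\|\to0$ as
$\eps\downarrow0$.
\end{lemma}

\begin{proof}
The operators $Q_th(x):=\bE_x[\ee^{i\eps C_t}h(X_t)]$ form a contraction semigroup
on complex $L^2$. For bounded $h\in L^2$,
\[
\|Q_th-P_th\|_{L^2}\le\eps\|h\|_\infty\,\bE_m[C_t^2]^{1/2}.
\]
Hence $(Q_t)$ is strongly continuous, and $u_\eps\to G_1\phi$ in $L^2$ as
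$\eps\downarrow0$. Since $u:=u_\eps$ is the $1$-resolvent of $(Q_t)$ applied to
$\phi$, we have $t^{-1}(u-Q_tu)\to\phi-u$ in $L^2$ as $t\downarrow0$. Expanding the
square as in \eqref{square}, with the Hermitian inner product, we get
\[
\frac1{2t}\bE_m\bigl|\ee^{i\eps C_t}u(X_t)-u(X_0)\bigr|^2+\int_E|u|^2\kappa_t\dd m
=\frac1t\re(u-Q_tu,u)+(u,u)\longrightarrow\re(\phi,u).
\]
Without the factor $\ee^{i\eps C_t}$, the left-hand side would be
$\int|\delta u|^2\dd J_t$. Removing this factor changes $\ee^{i\eps C_t}u(X_t)$ by at
most $\eps\|\phi\|_\infty|C_t|$. By Minkowski's inequality and (a), $u_\eps$ belongs
to $\cF+i\cF$ and
\[
\|u_\eps\|\le\bigl(\re(\phi,u_\eps)\bigr)^{1/2}+\eps\|\phi\|_\infty\,e(C)^{1/2}.
\]
As $\eps\downarrow0$, the right-hand side tends to
$(\phi,G_1\phi)^{1/2}=\|G_1\phi\|$. So $u_\eps\to G_1\phi$ weakly in $\cF+i\cF$, with
$\limsup\|u_\eps\|\le\|G_1\phi\|$, and the convergence is strong.
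\end{proof}

Formally, if $C=A^\ell$, then $\cE_1(u_\eps,\cdot)=\phi+i\eps u_\eps\ell$. We shall
therefore recover $\ell$ by dividing by $u_\eps$.

\begin{proposition}\label{representation}
For every compact set $K\subset E$ and every $\eta>0$, there are an open set $O$
with $\Capa(O)<\eta$ and an element $\ell\in\cF^*$ such that $C=A^\ell$ on
$[0,\tau_{K\setminus O})$, $\bP_m$-a.e.
\end{proposition}

\begin{proof}
By regularity, some $\psi\in\cF$ equals $1$ on $K$. The functions $G_1\phi$, with
$\phi\in L^2$ bounded, are dense in $\cF$. By Lemma~\ref{twisted} and (c), we can
choose $\phi$ and $\eps$ so that the quasi-continuous version $u$ of $u_\eps$
satisfies $|u|\ge1/2$ on $K$, outside a set of capacity less than $\eta/2$. The
function $\bar u/(|u|^2\vee\frac14)$ belongs to $\cF+i\cF$ by (a). Applying
Lemma~\ref{lusin} to its real and imaginary parts, we obtain a complex multiplier
$k$ and an open set $O$ with $\Capa(O)<\eta$ such that
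\[
ku=1\qquad\text{on }K\setminus O .
\]
Put $\tau:=\tau_{K\setminus O}$ and work under $\bP_\nu$.

With $\lambda:=\phi-\cE_1(u,\cdot)$, Fukushima's decomposition reads
\[
u(X_t)-u(X_0)=V_t+A^\lambda_t,\qquad
\text{where }V_t:=M_t^u+\int_0^t(u-\phi)(X_s)\dd s .
\]
Set $Z_t:=\ee^{i\eps C_t}u(X_t)$. By \eqref{resolvent} and the Markov property,
$\ee^{-t}Z_t+\int_0^t\ee^{-s+i\eps C_s}\phi(X_s)\dd s$ is a c\`adl\`ag martingale.
Hence $Z_t-\int_0^t\ee^{i\eps C_s}(u-\phi)(X_s)\dd s$ is a local martingale, and so is
\[
W_t:=\int_0^t\ee^{-i\eps C_s}\dd Z_s-V_t .
\]
Both terms on the right have the same jumps as $u(X)$, so $W$ is continuous.

Fix $T>0$ and take $t_j=Tj/n$. Taylor's formula gives
\begin{equation}\label{taylor}
\ee^{-i\eps C_{t_j}}\Delta_jZ-\Delta_jV
=\Delta_jA^\lambda+i\eps\,u(X_{t_j})\,\Delta_jC+R_j,
\end{equation}
where
\[
|R_j|\le\eps|\Delta_jC|\,|\Delta_ju(X)|+\eps^2\|\phi\|_\infty|\Delta_jC|^2 .
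\]
Since $C$ has zero quadratic variation, \eqref{increments} and the
Cauchy--Schwarz inequality show that $\sum_j|R_j|\to0$ in probability on
$\{T<\zeta\}$.

Multiply \eqref{taylor} by $k(X_{t_j})$, sum over $j<n$, and let $n\to\infty$. The
left-hand side is a difference of Riemann sums of c\`adl\`ag adapted processes
against the semimartingales $Z$ and $V$. It converges in probability to $L_T$,
where $L_t:=\int_0^tk(X)_{s-}\dd W_s$ is a continuous local martingale. On the
right-hand side, Proposition~\ref{integral} applies to the first term. In the
second term, $(ku)(X_{t_j})=1$ for $j\ge1$ on $\{T<\tau\}$, and the summand with
$j=0$ tends to $0$. Thus $L_T=A_T^{k\lambda}+i\eps C_T$ a.s.\ on $\{T<\tau\}$. By
continuity,
\[
L=A^{k\lambda}+i\eps C\qquad\text{on }[0,\tau),\quad\bP_\nu\text{-a.s.}
\]
The right-hand side has zero quadratic variation. So the brackets of $\re L$ and
$\im L$ vanish on $[0,\tau)$, and therefore $L=0$ on $[0,\tau)$. The proposition
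follows with $\ell:=\re(i\eps^{-1}k\lambda)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Intersecting nests, we find a nest $(G_n)$ of relatively compact sets, with
$f_n\in\cF$ and $C^n\in\cN$, that serves for both $f$ and $C$ in
Definition~\ref{def:loc}. Apply Lemma~\ref{lusin} to $f_n$, and
Proposition~\ref{representation} to $C^n$ and the closure of $G_n$. This gives
multipliers $k_n$, elements $\ell_n\in\cF^*$ and open sets $O_n$ with
$\Capa(O_n)<2^{-n}$ such that
\[
f=k_n\ \text{ on }G_n\setminus O_n,\qquad
C=A^{\ell_n}\ \text{ on }[0,\tau_{G_n\setminus O_n}),\quad\bP_m\text{-a.e.}
\]
By (c), applied to $U_n:=\bigcup_{j\ge n}O_j$, the sets $H_n:=G_n\cap\{p_n<1\}$ form a
nest, and $H_n\subset G_n\setminus O_n$. Set
\[
I^n:=A^{k_n\ell_n}\in\cN .
\]

Let $(\Pi_r)$ tend to the identity. For $t\le T<\tau_{H_n}$, the sums
$S_t^{\Pi_r}(f,C)$ and $S_t^{\Pi_r}(k_n,A^{\ell_n})$ have the same terms, except
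possibly the first. Their first terms tend to $0$ uniformly, by continuity of the
integrators. By Proposition~\ref{integral}, as $r\to\infty$,
\begin{equation}\label{local}
\sup_{t\le T}\bigl|S_t^{\Pi_r}(f,C)-I^n_t\bigr|\longrightarrow0
\qquad\text{in $\bP_\nu$-probability on }\{T<\tau_{H_n}\}.
\end{equation}
Consequently, for $n'\ge n$, we have $I^{n'}=I^n$ on $[0,\tau_{H_n})$, $\bP_m$-a.e. By
Lemma~\ref{qe}, this holds $\bP_x$-a.s.\ for q.e.\ $x$.

Define $I_t:=\lim_nI^n_t$ when $t<\zeta$ and the limit exists, and $I_t:=0$
otherwise. Consider the paths that lie in the defining sets of all the $I^n$ and
along which $I^n$ converges uniformly on compact subsets of $[0,\zeta)$. This set
of paths is stable under shifts, by additivity of the $I^n$. It has
$\bP_x$-probability one for q.e.\ $x$, because $(H_n)$ is a nest. On this set, $I$
is continuous and additive before $\zeta$. Thus $I$ is a local AF. It equals $I^n$
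on $[0,\tau_{H_n})$, $\bP_x$-a.s.\ for q.e.\ $x$, so $I\in\Nloc$.

Since $\tau_{H_n}\uparrow\zeta$, \eqref{local} shows that
$\sup_{t\le T}|S_t^{\Pi_r}(f,C)-I_t|\to0$ in $\bP_\nu$-probability on $\{T<\zeta\}$.
A diagonal extraction over rational $T$ gives a subsequence that converges
uniformly on compact subsets of $[0,\zeta)$, $\bP_\nu$-a.s. Equivalently, the
convergence holds $\bP_x$-a.s.\ for $m$-a.e.\ $x$.

Finally, let $I'$ be another local AF with the stated property. Passing to a
further subsequence, we get $I'=I$ on $[0,\zeta)$, $\bP_m$-a.e. Lemma~\ref{qe} with
$G=E$ shows that $I'$ and $I$ are the same local AF.\qed

\begin{remark}
By uniqueness, $I$ is the integral $f*C$ of \cite{W}. The proof shows that $I$ is
locally of the form $A^\ell$, and so locally of zero energy. For $f=1_E$ we have
$I=C$, and we recover the representation theorem of \cite{Wt}: there are a nest
$(H_n)$ and $u_n\in\cF$ such that $C_t=N_t^{u_n}-\int_0^tu_n(X_s)\dd s$ for
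$t<\tau_{H_n}$, $\bP_x$-a.s.\ for q.e.\ $x$.
\end{remark}

\end{document}
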